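\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newenvironment{demo}[1][Proof]{\par\noindent\textbf{#1 :}\ }{\hfill q.e.d.\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Complex}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\bfseries The Calabi problem on complete K\"ahler manifolds with nonnegative Ricci curvature.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a complete K\"ahler manifold with nonnegative Ricci curvature and curvature bounded to all orders, we show that a volume form can be prescribed by a sublinear potential exactly when the corresponding Poisson equation has a sublinear solution. No decay of the data and no volume growth condition are assumed. We also obtain a sharp form of the Tian-Yau-Hein existence theorem.
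\end{abstract}

\section*{Introduction}

Let $(M,\omega)$ be a K\"ahler manifold of complex dimension $n\geq 2$. Prescribing the Ricci form of $\omega_\ph=\omega+dd^c\ph$ leads to the complex Monge-Amp\`ere equation
\begin{equation}\label{MA}
\omega_\ph^n=F\,\omega^n .
\end{equation}
When $M$ is compact, Yau's solution of the Calabi conjecture \cite{Y1} says that (\ref{MA}) is solvable if and only if $\int_M(F-1)\omega^n=0$, that is, if and only if one can solve the Poisson equation
\begin{equation}\label{P}
\Delta u=F-1 .
\end{equation}
Which $F$ can be prescribed when $M$ is complete and noncompact ? The extension of the Calabi conjecture to this setting goes back to Yau \cite{Y2}, and the general results we know of give sufficient conditions, based on fast decay of $F-1$. The main one is due to G.~Tian and S.-T.~Yau \cite{TY1,TY2} and was sharpened by H.-J.~Hein \cite[proposition 4.1]{H1}, \cite{H2}. Write $r_o$ for the distance to a point $o$ and $V(x,r)$ for the volume of the ball $B(x,r)$. Besides local bounds on $\omega$ and $F$, Hein assumes a condition called SOB$(\beta)$ : $\Ric\geq -Cr_o^{-2}$, large annuli are connected, $V(o,r)\leq Cr^\beta$ and $V(x,r_o(x)/2)\geq C^{-1}r_o(x)^\beta$ at large distances. He then finds a bounded solution provided
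\begin{equation}\label{hein}
F-1=O(r_o^{-\mu})\ \text{ with } \mu>2,\qquad\text{and}\qquad \int_M(F-1)\omega^n=0\ \text{ if }\beta\leq 2 .
\end{equation}

We prove that, under nonnegative Ricci curvature, the answer is the same as in the compact case : the only obstruction is the linear one. Some growth restriction has to replace the choice of a K\"ahler class, so let us fix the vocabulary. Throughout, $M$ is connected, complete and noncompact. It has \emph{curvature bounded to all orders} if its curvature tensor and each of its covariant derivatives are bounded ; the injectivity radius may tend to zero. A smooth function $v$ is
\begin{itemize}
\item \emph{regular} if $\nabla^kv$ is bounded for each $k\geq1$ ;
\item \emph{sublinear} if for each $\eta>0$ there is $C_\eta$ with $\abs{v(x)-v(y)}\leq\eta\, d(x,y)+C_\eta$ for all $x,y$ ;
\item \emph{logarithmic} if $\abs{v(x)-v(y)}\leq C\log(2+d(x,y))$ for all $x,y$.
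\end{itemize}
A \emph{density} is a regular function $F$ lying between two positive constants. A potential $\ph$ is \emph{admissible} if it is regular and $\omega_\ph\geq c\,\omega$ for some $c>0$. The metric $\omega_\ph$ is then complete, uniformly equivalent to $\omega$, and has curvature bounded to all orders.

\begin{thm}[Calabi problem]\label{A}
Let $(M,\omega)$ be a complete K\"ahler manifold with $\Ric\geq0$ and curvature bounded to all orders, and let $F$ be a density. Then (\ref{MA}) has a sublinear admissible solution $\ph$ if and only if (\ref{P}) has a sublinear solution $u$. More precisely, the relation ``$\ph-u$ is logarithmic'' is a bijection between these two sets of solutions, taken modulo constants.
\end{thm}

The density need not be close to $1$ or have a limit at infinity, and the volume growth is arbitrary. The logarithm is optimal, already on $\Complex^2$ (example \ref{exlog}).

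In constructions of Ricci flat metrics, the background metric seldom has nonnegative Ricci curvature, but $F$ usually tends to $1$. In that case less is needed. We say that $M$ satisfies (PI) if, for every ball $B=B(x,r)$ and every smooth $v$, with mean value $v_B$ on $B$,
$$
V(x,2r)\leq C\,V(x,r)\qquad\text{and}\qquad\int_B\abs{v-v_B}^2\leq Cr^2\int_B\abs{dv}^2 .
$$
This holds if $\Ric\geq0$ (Bishop-Gromov and \cite{Bus}), and also under SOB$(\beta)$ (\cite[theorem 5.2]{GSC}).

\begin{thm}[Densities tending to $1$]\label{B}
Let $(M,\omega)$ be a complete K\"ahler manifold with (PI) and curvature bounded to all orders, and let $F$ be a density tending to $1$ at infinity. Then (\ref{MA}) has an admissible solution with $\abs{d\ph}\to0$ at infinity if and only if (\ref{P}) has a solution with $\abs{du}\to0$ at infinity. Again, ``$\ph-u$ is logarithmic'' is a bijection modulo constants.
\end{thm}

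For the next statement, set $B_j=B(o,2^j)$, $A_0=B_0$ and $A_j=B_j\backslash B_{j-1}$ for $j\geq1$.

\begin{thm}[Bounded solutions]\label{C}
Let $(M,\omega)$ be a complete K\"ahler manifold with (PI) and curvature bounded to all orders, and let $F$ be a density.
\begin{itemize}
\item[(i)] If
$$
\Sigma:=\sum_{j\geq0}4^j\Big(\sup_{A_j}\abs{F-1}+\abs{(F-1)_{B_j}}\Big)<\infty,
$$
then (\ref{MA}) has an admissible solution with $\osc_M\ph\leq C\,\Sigma$, where $C$ depends only on $n$ and on the constants in (PI).
\item[(ii)] Assume $M$ has a minimal positive Green function $G$, and that $\Ric\geq0$ or $F\to1$ at infinity. The condition
\begin{equation}\label{green}
\sup_{x\in M}\int_MG(x,y)\abs{F(y)-1}\,dy<\infty
\end{equation}
is sufficient for (\ref{MA}) to have a bounded admissible solution. It is also necessary if $F-1$ does not change sign outside a compact set.
\end{itemize}
\end{thm}

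Let us compare these statements with earlier work. Under SOB$(\beta)$, condition (\ref{hein}) makes $\Sigma$ finite, whether $\beta>2$ or $\beta\leq2$. So (i) contains Hein's theorem, except that he needs bounds on only finitely many derivatives. The decay $O(r_o^{-2-\epsilon})$, together with a Euclidean Sobolev inequality, is also the hypothesis of A.~Chau and L.-F.~Tam \cite{CT} ; recent Hermitian versions of the Tian-Yau theorems \cite{Yin} require at least as much decay. These papers and \cite{TY1} do allow some manifolds without (PI). When the geometry at infinity is explicit, weighted spaces give precise results : see \cite{Del,BK,Joy,CH,HHN}. In the asymptotically conical case, they reach potentials growing faster than linearly \cite{CH}, about which we say nothing. Finally, periodic densities on $\Complex^n$ are covered by Yau's theorem on a torus ; see \cite{HT} for a Liouville theorem in that setting.

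\medskip

The proofs do not start from a uniform bound on $\ph$, since there is none in general. They are arranged in the following way.

The first section is linear. We show that $\Delta w=N$ has a logarithmic solution whenever $N\omega^n$ is the $dd^c$ of a bounded form.

In the second section, we observe that the nonlinear part of (\ref{MA}) is of this kind. This gives a continuity method for unbounded potentials, which only requires their slope to be small at large scales. Theorem \ref{B} follows.

The third section contains the main estimate (theorem \ref{slope}) : if $\Ric\geq0$, the slope of $\ph$ is small beyond a scale which does not depend on the ellipticity of $\omega_\ph$. We prove it by descending through dyadic scales, as in the large scale Lipschitz estimates of homogenization theory \cite{AL}. The new point is a bound on the large scale averages of the nonlinear term by the energy alone (proposition \ref{flux}). Theorem \ref{A} follows.

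The fourth section contains the proof of theorem \ref{C} and some examples.

\section{Linear equations.}

In sections 1 and 2, $(M,\omega)$ satisfies (PI) and has curvature bounded to all orders. We take $d^c=i(\bar\partial-\partial)$ and $\Delta=\dive\nabla$, so that
$$
n\,dd^cv\wedge\omega^{n-1}=(\Delta v)\,\omega^n,\qquad n\,dv\wedge d^cv\wedge\omega^{n-1}=\abs{dv}^2\omega^n .
$$
Functions are integrated against the Riemannian measure $\omega^n/n!$.

\subsection{Background.}\label{back}

Every $x\in M$ is the image of $0$ by a local biholomorphism defined on the unit ball of $\Complex^n$, such that the pulled back metric is equivalent to the Euclidean one and bounded in each $C^k$, uniformly in $x$ (\cite{TY1,WY}). These charts define H\"older spaces $C^{k,1/2}$, with norms $\norm{\cdot}_{k,1/2}$, and interior elliptic and parabolic estimates hold uniformly in them. In particular, a solution of (\ref{P}) with bounded oscillation on unit balls is regular. By interpolation, if $v$ is regular and $dv\to0$ at infinity, then all derivatives of $dv$ tend to $0$.

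By an \emph{elliptic operator} we mean $L=\dive(\mathcal A\nabla\,\cdot)$, where $\mathcal A$ is a smooth bounded field of symmetric endomorphisms with $\mathcal A\geq\lambda>0$. Property (PI) is stable under uniformly equivalent changes of metric, with control on the constants. It has the following classical consequences (\cite{Gri,SC,HK}).

\begin{itemize}
\item There is $q>2$ such that, if $z\in W^{1,2}(B)$ vanishes on half of a ball $B$ of radius $r$,
\begin{equation}\label{sob}
\big((\abs z^q)_B\big)^{2/q}\leq Cr^2\,(\abs{dz}^2)_B .
\end{equation}
\item The heat semigroup $P_t=\exp(t\Delta)$ preserves constants, and for some $\alpha>0$ it satisfies, with its kernel $p_t$,
\begin{equation}\label{gauss}
p_t(x,y)+t\abs{\partial_tp_t(x,y)}\leq\frac{C}{V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{Ct}\Big),
\end{equation}
\begin{equation}\label{holder}
\abs{P_tg(x)-P_tg(y)}\leq C\big(d(x,y)/\sqrt t\big)^\alpha\norm g_\infty .
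\end{equation}
\item For each elliptic operator $L$, there are $C_L,\alpha_L>0$ such that, for $r\leq R$,
\begin{equation}\label{dgnm}
\osc_{B(x,r)}w\leq C_L(r/R)^{\alpha_L}\osc_{B(x,R)}w+C_LR^2\sup_{B(x,R)}\abs{Lw} .
\end{equation}
If $\Delta$ has a minimal positive Green function, then so has $L$, and the ratio of the two lies between positive constants.
\end{itemize}

Letting $R\to\infty$ in (\ref{dgnm}), after letting $x\to\infty$ for the second assertion, we get :

\begin{lem}\label{liou}
Let $L$ be an elliptic operator and $w$ a logarithmic function. If $Lw=0$, then $w$ is constant. If $w$ is regular and $Lw\to0$ at infinity, then $dw\to0$ at infinity.
\end{lem}

We use the smoothed distance $\tilde d_x=P_1(d(x,\cdot))$. By (\ref{gauss}) and interior parabolic estimates, it is regular, uniformly in $x$. Fix $K\geq1$ such that for all $x$
\begin{equation}\label{dist}
\big|\tilde d_x-d(x,\cdot)\big|\leq K,\qquad |d\tilde d_x|\leq K,\qquad -K\omega\leq dd^c\tilde d_x\leq K\omega .
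\end{equation}
We also use the weights
$$
h_{x,\rho}=\frac{\exp(-d(x,\cdot)/\rho)}{V(x,\rho)},\qquad \abs{d\log h_{x,\rho}}\leq1/\rho .
$$
Summing over dyadic annuli and using the doubling property, we have for $g\geq0$
\begin{equation}\label{max}
\int_Mh_{x,\rho}\,g\leq C\sup_{R\geq\rho}g_{B(x,R)} .
\end{equation}

Finally, we recall Stampacchia's iteration lemma \cite[lemme 4.1]{Sta}.

\begin{lem}\label{stamp}
Let $b>1/q$ and let $\mu\geq0$ be a nonincreasing function such that $(k'-k)\mu(k')^{1/q}\leq D\mu(k)^b$ for all $k'>k\geq k_0$. Then $\mu$ vanishes at $k_0+C(q,b)D\mu(k_0)^{b-1/q}$.
\end{lem}

\subsection{Sources with zero mean.}

The constant in the next lemma does not involve the upper bound on $\mathcal A$.

\begin{lem}\label{atom}
Let $L$ be an elliptic operator with $\mathcal A\geq\lambda$. Let $a$ be a bounded function with zero integral, vanishing outside a ball $B$ of radius $r$. Then $Lv=a$ has a weak solution on $M$ with
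$$
\norm v_\infty\leq C\lambda^{-1}r^2\norm a_\infty ,
$$
where $C$ depends only on the constants in (PI).
\end{lem}

\begin{demo}
Let $H$ be the space of functions $z\in W^{1,2}_{loc}$ with $dz\in L^2(M)$, modulo constants. By the Poincar\'e inequality, $H$ is a Hilbert space on which $z\mapsto\int az$ is continuous. So there is $v\in H$ with $\int(\mathcal A\nabla v,\nabla z)=-\int az$ for all $z\in H$. Normalize $v$ so that $0$ is a median of $v$ on $B$. For $k\geq0$, take $z=(v-k)_+$ :
\begin{equation}\label{test}
\lambda\int_M\abs{dz}^2\leq\norm a_\infty\int_Bz .
\end{equation}
Set $\mu(k)=\vol(B\cap\{v>k\})/\vol B$ and $D=\lambda^{-1}r^2\norm a_\infty$. By (\ref{sob}) and H\"older's inequality, for $k'>k$,
$$
(k'-k)\mu(k')^{1/q}\leq\big((z^q)_B\big)^{1/q}\leq CD\,\mu(k)^{1-1/q} .
$$
Lemma \ref{stamp} gives $v\leq k_1$ on $B$ for some $k_1\leq CD$. Then (\ref{test}) with $k=k_1$ shows that $v\leq k_1$ on $M$. The same applies to $-v$.
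\end{demo}

\subsection{Sources of the form $dd^cS$.}

The K\"ahler condition controls the complex Hessian of the heat kernel, with no curvature term.

\begin{lem}\label{hess}
Let $p=p_{\rho^2}(x,\cdot)$ and $h=h_{x,\rho}$. Then
$$
\int_M\abs{dp}^2h^{-1}\leq C\rho^{-2},\qquad\int_M\abs{dd^cp}^2h^{-1}\leq C\rho^{-4} .
$$
In particular, $\int_M\abs{dp}\leq C\rho^{-1}$ and $\int_M\abs{dd^cp}\leq C\rho^{-2}$.
\end{lem}

\begin{demo}
Let $\chi$ be Lipschitz with compact support. Integration by parts gives
$$
\int\chi^2\abs{dp}^2\leq2\int\chi^2p\abs{\Delta p}+4\int\abs{d\chi}^2p^2 .
$$
Next, we have $n(n-1)(dd^cp)^2\wedge\omega^{n-2}=\big((\Delta p)^2-\abs{dd^cp}^2\big)\omega^n$ and
$$
\int\chi^2(dd^cp)^2\wedge\omega^{n-2}=-2\int\chi\,d\chi\wedge d^cp\wedge dd^cp\wedge\omega^{n-2},
$$
whence
$$
\int\chi^2\abs{dd^cp}^2\leq2\int\chi^2(\Delta p)^2+C\int\abs{d\chi}^2\abs{dp}^2 .
$$
Take for $\chi$ the product of $h^{-1/2}$ with $\rho^{-1}$-Lipschitz cutoff functions increasing to $1$. Then $\chi^2\leq h^{-1}$ and $\abs{d\chi}^2\leq C\rho^{-2}h^{-1}$. Since $p+\rho^2\abs{\Delta p}\leq Ch$ by (\ref{gauss}) and $\int h\leq C$, the weighted bounds follow in turn. The last assertion is the Cauchy-Schwarz inequality.
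\end{demo}

Let $Y$ be the Banach space of functions $N\in C^{0,1/2}$ such that
$$
\norm N_Y:=\norm N_{0,1/2}+\sup_{t>0}\,t\norm{P_tN}_\infty<\infty .
$$

\begin{prop}\label{poisson}
(i) If $N\in C^{0,1/2}$ and $N\omega^n=dd^cS$ in the sense of distributions, for a bounded $(n-1,n-1)$-form $S$, then $\norm N_Y\leq\norm N_{0,1/2}+C\norm S_\infty$.

(ii) There is a linear map $\I$ on $Y$ such that $\Delta\I N=N$, the function $\I N$ is logarithmic, and $\norm{d\I N}_{1,1/2}\leq C\norm N_Y$.
\end{prop}

\begin{demo}
(i) Test the equation against $p_t(x,\cdot)$ multiplied by cutoff functions of $\tilde d_x$. By lemma \ref{hess}, we may pass to the limit, and
$$
n!\,\abs{P_tN(x)}=\Big|\int dd^cp_t(x,\cdot)\wedge S\Big|\leq Ct^{-1}\norm S_\infty .
$$
(ii) Set $\I N(x)=-\int_0^\infty(P_tN(x)-P_tN(o))\,dt$. Applying (\ref{holder}) to $P_{t/2}N$, we find
$$
\abs{P_tN(x)-P_tN(y)}\leq\frac{C\norm N_Y}{1+t}\min\Big(1,\frac{d(x,y)}{\sqrt t}\Big)^\alpha .
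$$
So the integral converges locally uniformly, and $\abs{\I N(x)-\I N(y)}\leq C\norm N_Y\log(2+d(x,y))$. If it is stopped at time $\tau$, the Laplacian of the resulting function is $N-P_\tau N$, which tends to $N$. Thus $\Delta\I N=N$, and Schauder estimates complete the proof.
\end{demo}

\section{A continuity method for unbounded potentials.}

\subsection{The nonlinear term.}

For two potentials $\ph,\psi$, set
$$
\Theta_{\ph,\psi}=\sum_{k=0}^{n-1}\omega_\ph^k\wedge\omega_\psi^{n-1-k},\qquad\Theta_\ph=\Theta_{\ph,0},\qquad T_\ph=\sum_{k=0}^{n-2}(n-1-k)\,\omega_\ph^k\wedge\omega^{n-2-k} .
$$
These forms are closed, and
\begin{equation}\label{diff}
\omega_\ph^n-\omega_\psi^n=dd^c(\ph-\psi)\wedge\Theta_{\ph,\psi},\qquad\Theta_\ph-n\omega^{n-1}=dd^c\ph\wedge T_\ph .
\end{equation}
If $\ph$ and $\psi$ are admissible, $v\mapsto dd^cv\wedge\Theta_{\ph,\psi}/\omega^n$ is an elliptic operator. For $\psi=0$ we call it $L_\ph$. Since $\Theta_\ph\geq\omega^{n-1}$, \emph{we can take $\lambda=1/n$ for $L_\ph$, whatever $\ph$ is}. Equation (\ref{MA}) reads $L_\ph\ph=F-1$.

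By (\ref{diff}), we also have
\begin{equation}\label{Q}
\omega_\ph^n=\big(1+\Delta\ph+Q(\ph)\big)\omega^n,\qquad Q(\ph)\,\omega^n=(dd^c\ph)^2\wedge T_\ph .
\end{equation}
This remainder has the double divergence structure familiar from pluripotential theory \cite{BT} :
\begin{equation}\label{S}
Q(\ph)\,\omega^n=dJ_\ph,\qquad J_\ph=-d^cS_\ph,
\end{equation}
where
$$
J_\ph=d^c\ph\wedge(\Theta_\ph-n\omega^{n-1}),\qquad S_\ph=d\ph\wedge d^c\ph\wedge T_\ph .
$$
By local approximation, $Q(\ph)\omega^n=-dd^cS_\ph$ remains true in the sense of distributions if $\ph$ is only $C^2$. One direction of our theorems follows at once.

\begin{lem}\label{easy}
For each admissible solution $\ph$ of (\ref{MA}), there is a regular solution $u$ of (\ref{P}) such that $\ph-u$ is logarithmic. In such a pair, each function determines the other up to a constant.
\end{lem}

\begin{demo}
By (\ref{S}) and proposition \ref{poisson}, $Q(\ph)\in Y$, and $u=\ph+\I Q(\ph)$ is suitable. Two solutions of (\ref{P}) with logarithmic difference differ by a constant, by lemma \ref{liou}. In view of (\ref{diff}), the same lemma applies to two admissible solutions of (\ref{MA}).
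\end{demo}

\subsection{Small data.}

\begin{prop}\label{small}
There is $\delta_0>0$ such that, for every regular $u$ with $\norm{du}_{1,1/2}\leq\delta_0$, there is an admissible $\ph$ with $\omega_\ph^n=(1+\Delta u)\omega^n$ and $\ph-u$ logarithmic.
\end{prop}

\begin{demo}
Both $Q(\ph)$ and $S_\ph$ are polynomials in $(d\ph,dd^c\ph)$ without terms of degree less than two. So, by proposition \ref{poisson} (i),
$$
\norm{Q(\ph)-Q(\psi)}_Y\leq C\big(\norm{d\ph}_{1,1/2}+\norm{d\psi}_{1,1/2}\big)\norm{d\ph-d\psi}_{1,1/2}
$$
as long as $d\ph$ and $d\psi$ have norm at most $1$. If $\delta_0$ is small, $N\mapsto Q(u-\I N)$ is therefore a contraction of the closed ball of radius $\delta_0$ in $Y$. Let $N$ be its fixed point and $\ph=u-\I N$. Then $\Delta\ph+Q(\ph)=\Delta u$, which is the required equation. Moreover $\norm{d\ph}_{1,1/2}\leq C\delta_0$, so that $\omega_\ph\geq\omega/2$. Schauder estimates in the charts show that $\ph$ is regular.
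\end{demo}

The constants in propositions \ref{poisson} and \ref{small} depend only on $n$, on the constants in (PI), and on the bounds for the metric in the charts.

\subsection{The second order estimate.}

The estimate of Aubin and Yau still works if the potential is unbounded but has a small slope.

\begin{prop}\label{C2}
There is $\eta_0>0$, depending only on $(M,\omega)$, with the following property. Let $\ph$ be an admissible solution of (\ref{MA}) such that
\begin{equation}\label{coarse}
\forall\,x,y\in M,\qquad\abs{\ph(x)-\ph(y)}\leq\eta_0\,d(x,y)+D .
\end{equation}
Then $C^{-1}\omega\leq\omega_\ph\leq C\omega$ and $\abs{\nabla^k\ph}\leq C_k$ for $k\geq1$, with constants depending only on $(M,\omega)$, on $D$, and on bounds for $\log F$ and its derivatives.
\end{prop}

\begin{demo}
Set $\tau=\tr_\omega\omega_\ph$, $\tau'=\tr_{\omega_\ph}\omega$ and $\Delta_\ph=\tr_{\omega_\ph}dd^c$. The Aubin-Yau inequality (\cite{Y1,Siu}) gives $\Delta_\ph\log\tau\geq-\kappa\tau'-C/\tau$, where $\kappa\geq0$ depends only on the curvature of $\omega$. Note that $\tau\geq nF^{1/n}$. Put $\eta_0=1/(2K(\kappa+2))$, fix $x\in M$ and consider
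$$
H=\log\tau-(\kappa+2)(\ph-\ph(x))-\tilde d_x/K .
$$
Since $\Delta_\ph\ph=n-\tau'$ and $\Delta_\ph\tilde d_x\leq K\tau'$, we have $\Delta_\ph H\geq\tau'-C$. By (\ref{dist}) and (\ref{coarse}),
$$
H\leq\log\tau+(\kappa+2)D+1-d(x,\cdot)/(2K).
$$
As $\tau$ is bounded, $H$ attains its maximum. At a maximum point, $\tau'\leq C$, hence $\tau\leq F\tau'^{\,n-1}\leq C$. Thus $\log\tau(x)\leq H(x)+1\leq C$. With the equation, this gives the two-sided bound on $\omega_\ph$. The oscillation of $\ph$ in each chart is bounded by (\ref{coarse}), so the interior Evans-Krylov estimate (see \cite{Siu} for the complex version) and Schauder estimates give the other bounds.
\end{demo}

\subsection{The continuity argument.}

Let $u$ be regular, with $\inf(1+\Delta u)>0$. For $s\in[0,1]$, set $F_s=1+s\Delta u$. An \emph{$s$-solution} is an admissible $\ph$ such that $\omega_\ph^n=F_s\,\omega^n$ and $\ph-su$ is logarithmic.

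\begin{prop}\label{cont}
Assume there is $D$ such that all $s$-solutions, $0\leq s\leq1$, satisfy (\ref{coarse}). Then there is a $1$-solution.
\end{prop}

\begin{demo}
Zero is a $0$-solution. It suffices to find $\sigma_0>0$, independent of $s$, such that an $s$-solution $\ph$ yields an $(s+\sigma)$-solution for $0\leq\sigma\leq\min(\sigma_0,1-s)$.

Set $\omega'=\omega_\ph$ and mark with a prime the objects attached to $\omega'$. By proposition \ref{C2}, $\omega'$ is equivalent to $\omega$ and bounded to all orders in the charts, uniformly in $s$. So propositions \ref{poisson} and \ref{small} apply to $\omega'$ with uniform constants. With $R=n\sum_{k=0}^{n-2}\omega'^k\wedge\omega^{n-2-k}$, we have
$$
(\Delta'u)\,\omega'^n-(\Delta u)\,\omega^n=dd^cu\wedge dd^c\ph\wedge R=-\tfrac12dd^c\big((du\wedge d^c\ph+d\ph\wedge d^cu)\wedge R\big).
$$
Therefore $N'=\Delta'u-F_s^{-1}\Delta u$ is bounded in $Y'$, uniformly in $s$. The function $u'=u-\I'N'$ satisfies $\Delta'u'=F_s^{-1}\Delta u$. It is regular, $u'-u$ is logarithmic, and $\norm{du'}_{1,1/2}$ is uniformly bounded. For $\sigma$ less than a uniform $\sigma_0$, proposition \ref{small} gives $\psi$, admissible for $\omega'$, such that $\psi-\sigma u'$ is logarithmic and
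$$
(\omega'+dd^c\psi)^n=(1+\sigma\Delta'u')\,\omega'^n=F_{s+\sigma}\,\omega^n .
$$
Then $\ph+\psi$ is an $(s+\sigma)$-solution.
\end{demo}

\subsection{Densities tending to $1$.}

\begin{demo}[Proof of theorem \ref{B}]
Let $u$ solve (\ref{P}), with $du\to0$ at infinity, so that $u=o(r_o)$. Choose a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set $u_1=(1-\chi(\tilde d_o/R))u$. Then $\norm{du_1}_{1,1/2}\to0$ as $R\to\infty$. Fix $R$ large. Proposition \ref{small} gives an admissible $\ph_1$ such that $\ph_1-u_1$ is logarithmic and $\omega_1:=\omega_{\ph_1}$ satisfies $\omega_1^n=(1+\Delta u_1)\omega^n$.

Write $F\omega^n=(1+a)\omega_1^n$. Since $a\,\omega_1^n=\Delta(u-u_1)\,\omega^n$, the function $a$ has compact support and zero integral on $(M,\omega_1)$. We now use $\omega_1$ as background metric. Lemma \ref{atom} gives a bounded, hence regular, function $u_0$ with $\Delta_{\omega_1}u_0=a$. Any $s$-solution $\psi$ associated with $(\omega_1,u_0)$ is logarithmic and satisfies $L_\psi\psi=sa$. By lemma \ref{liou}, it differs by a constant from the solution of $L_\psi v=sa$ given by lemma \ref{atom}. As $\lambda=1/n$, its oscillation is bounded independently of $\psi$ and $s$. Proposition \ref{cont} then provides a bounded $1$-solution $\ph_0$. The potential $\ph=\ph_1+\ph_0$ is admissible and solves (\ref{MA}), and $\ph-u$ is logarithmic.

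In view of lemma \ref{easy}, it remains to check that $du\to0$ is equivalent to $d\ph\to0$, for a pair of solutions such that $w=\ph-u$ is logarithmic. If $du\to0$, then $L_\ph w=F-1-L_\ph u\to0$. If $d\ph\to0$, then $\Delta w=-Q(\ph)\to0$. In both cases $dw\to0$, by lemma \ref{liou}.
\end{demo}

\section{A large scale estimate under nonnegative Ricci curvature.}

In this section, $\Ric\geq0$ and the curvature is bounded to all orders. We use the Bishop-Gromov inequality $V(x,R)\leq(R/r)^{2n}V(x,r)$, for $R\geq r$, and the gradient bound of Li and Yau \cite{LY}, valid for the differential in either variable :
\begin{equation}\label{LY}
\abs{dp_t(x,y)}\leq\frac{C}{\sqrt t\,V(x,\sqrt t)}\exp\Big(-\frac{d(x,y)^2}{Ct}\Big).
\end{equation}
No constant below depends on the potential $\ph$. The boundedness of its derivatives only serves to justify integrations by parts.

\subsection{Averages of the nonlinear term.}

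For an admissible $\ph$, define an energy density $e\geq0$ and a mass density $m\geq1$ by
$$
e\,\omega^n=d\ph\wedge d^c\ph\wedge\Theta_\ph,\qquad m\,\omega^n=\omega\wedge\Theta_\ph .
$$
We have $\omega^{n-1}\leq\Theta_\ph$, $0\leq T_\ph\wedge\omega\leq(n-1)\Theta_\ph$, and $dv\wedge d^cv\wedge\Theta_\ph\leq\abs{dv}^2m\,\omega^n$ for every $v$. The form $S_\ph$ is positive, so its norm is controlled by its trace. These remarks and the Cauchy-Schwarz inequality for positive $(n-1,n-1)$-forms give
\begin{equation}\label{point}
\abs{d\ph}^2+\abs{S_\ph}\leq Ce,\qquad\abs{J_\ph}+\abs{d^c\ph\wedge T_\ph\wedge\omega}\leq C\sqrt{me},
\end{equation}
with $C=C(n)$. The next inequality is of Chern-Levine-Nirenberg type. It shows that a concentration of $m$ costs much more energy than mass.

\begin{lem}\label{mass}
For every Lipschitz function $\chi$ with $\chi,d\chi\in L^2(M)$,
$$
\int_M\chi^2m\leq2n\int_M\chi^2+C(n)\int_M\abs{d\chi}^2e .
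$$
\end{lem}

\begin{demo}
By approximation, we may assume $\chi$ has compact support. By (\ref{diff}), $(m-n)\omega^n=d(d^c\ph\wedge T_\ph\wedge\omega)$. With (\ref{point}), this gives
$$
\int\chi^2m\leq n\int\chi^2+C\int\abs\chi\abs{d\chi}\sqrt{me},
$$
and Young's inequality ends the proof.
\end{demo}

When we test $Q(\ph)$ against the heat kernel, (\ref{S}) lets us integrate by parts once or twice. We will do it twice where the complex Hessian of the kernel is small. The remaining set is small, and there we do it once and use lemma \ref{mass}.

\begin{prop}\label{flux}
Set $\gamma=1/(2n+2)$. There is $C$, depending only on $(M,\omega)$, such that for every admissible $\ph$, every $x\in M$ and every $\rho\geq1$,
$$
\abs{P_{\rho^2}Q(\ph)(x)}\leq C\rho^{-1-\gamma}\Big(1+\int_Mh_{x,\rho}\,e\Big).
$$
\end{prop}

\begin{demo}
Write $p=p_{\rho^2}(x,\cdot)$, $h=h_{x,\rho}$, $\mathcal E=1+\int he$ and $\ell=\rho^\gamma\in[1,\rho]$. By (\ref{gauss}) and (\ref{LY}), the oscillation of $p_t(x,\cdot)$ over the chart centered at $y$ and over $t\in[\rho^2-\frac12,\rho^2]$ is at most $Ch(y)/\rho$. Interior parabolic estimates yield
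\begin{equation}\label{three}
\abs{\nabla^jp}\leq Ch/\rho,\qquad j=1,2,3 .
\end{equation}

Consider the sets
$$
Z=\Big\{\abs{dd^cp}\geq\frac h{\rho\ell}\Big\},\qquad Z'=\Big\{\abs{dd^cp}\geq\frac h{4\rho\ell}\Big\} .
$$
Lemma \ref{hess} gives $\int_{Z'}h\leq C\ell^2\rho^{-2}$. By (\ref{three}) with $j=3$, there is a constant $c\in(0,1)$ such that $B(y,c/\ell)\subset Z'$ whenever $y\in Z$. Let $(y_i)$ be a maximal $2\ell$-separated subset of $Z$. The balls $B(y_i,3\ell)$ cover the $\ell$-neighbourhood $U$ of $Z$, and $h$ varies by a bounded factor on each of them, since $\ell\leq\rho$. The balls $B(y_i,c/\ell)$ are disjoint. By the Bishop-Gromov inequality and the choice of $\ell$,
$$
\int_Uh\leq C\ell^{4n}\int_{Z'}h\leq C\ell^{4n+2}\rho^{-2}=C\ell^{-2} .
$$
Set $\zeta=(1-d(\cdot,Z)/\ell)_+$, with $\zeta=0$ if $Z$ is empty. Lemma \ref{mass}, applied to $\chi=\zeta\sqrt h$, gives
\begin{equation}\label{smallmass}
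\int_M\zeta^2h\,m\leq C\ell^{-2}\mathcal E .
\end{equation}

Now (\ref{S}) leads to
$$
\int_Mp\,Q(\ph)\,\omega^n=-\int_Mdp\wedge J_\ph=-\int_M\zeta\,dp\wedge J_\ph+\int_M(1-\zeta)\,dp\wedge d^cS_\ph .
$$
By (\ref{point}), (\ref{three}) and (\ref{smallmass}), the first term on the right has absolute value at most
$$
\frac C\rho\int_M\zeta h\sqrt{me}\leq\frac C\rho\Big(\int_M\zeta^2hm\Big)^{1/2}\Big(\int_Mhe\Big)^{1/2}\leq\frac{C\mathcal E}{\rho\ell} .
$$
After a second integration by parts, the other term becomes
$$
-\int_M\big((1-\zeta)\,dd^cp+d^c\zeta\wedge dp\big)\wedge S_\ph .
$$
Since $\zeta=1$ on $Z$ and $\abs{d\zeta}\leq1/\ell$, the $2$-form in brackets has norm at most $Ch/(\rho\ell)$. As $\abs{S_\ph}\leq Ce$, this term is also bounded by $C\mathcal E/(\rho\ell)$. There are no boundary terms at infinity, because $J_\ph$ and $S_\ph$ are bounded while $p$, $dp$ and $dd^cp$ are integrable.
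\end{demo}

\subsection{The energy of truncations.}

Let $\ph$ be an admissible solution of (\ref{MA}) and $u$ a regular solution of (\ref{P}). From now on, $C$ may also depend on an upper bound for $\abs{du}$.

Fix a smooth function $\theta\geq0$ with $\theta=0$ on $(-\infty,2]$ and $\theta(t)=2(t-3)$ on $[4,\infty)$. Given $\eta>0$, $x\in M$ and $r\geq K$, we introduce the barrier
$$
\psi=\eta r\,\theta(\tilde d_x/r)\geq0 .
$$
By (\ref{dist}),
\begin{equation}\label{barrier}
\psi=0\ \text{ on }B(x,r),\qquad\psi\geq\eta\,d(x,\cdot)+3\eta r\ \text{ outside }B(x,11r).
\end{equation}
Moreover there is $\eta_1>0$, depending only on $(M,\omega)$, such that $\abs{d\psi}\leq1$ and $-\omega/2\leq dd^c\psi\leq\omega/2$ when $\eta\leq\eta_1$. We fix $\eta\in(0,\eta_1]$ and consider the property
$$
\mathrm H(r):\qquad\forall\,y,y'\in M,\quad\abs{\ph(y)-\ph(y')}\leq\eta\max\big(r,d(y,y')\big).
$$
Clearly $\mathrm H(r)$ implies $\mathrm H(R)$ for $R\geq r$.

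\begin{lem}\label{energy}
Assume $\mathrm H(r)$, with $r\geq K$. Let $\epsilon=\pm1$, let $c$ be a real number with $\epsilon(\ph(x)-c)\leq3\eta r$, and set $z=(\epsilon(\ph-c)-\psi)_+$. Then $z$ vanishes outside $B(x,11r)$ and
\begin{equation}\label{trunc}
\int_M\abs{dz}^2\leq C\int_Mdz\wedge d^cz\wedge\Theta_\ph\leq C'\vol\{z>0\} .
\end{equation}
As a consequence,
\begin{equation}\label{mean}
\forall\,x\in M,\ \forall\,R\geq r,\qquad e_{B(x,R)}\leq C .
\end{equation}
\end{lem}

\begin{demo}
The assertion about the support follows from $\mathrm H(r)$ and (\ref{barrier}). By (\ref{diff}), (\ref{MA}) and (\ref{P}),
$$
dd^c(\ph-\epsilon\psi)\wedge\Theta_{\ph,\epsilon\psi}=\omega_\ph^n-\omega_{\epsilon\psi}^n=dX,\qquad X=n\,d^cu\wedge\omega^{n-1}-\epsilon\,d^c\psi\wedge\Theta_{\epsilon\psi},
$$
and $\abs X\leq C$. Multiply by $z$ and integrate by parts :
$$
\int dz\wedge d^cz\wedge\Theta_{\ph,\epsilon\psi}\leq C\int\abs{dz}\leq C\big(\vol\{z>0\}\big)^{1/2}\Big(\int\abs{dz}^2\Big)^{1/2} .
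$$
Since $\omega_{\epsilon\psi}\geq\omega/2$, we have $\Theta_{\ph,\epsilon\psi}\geq2^{1-n}\Theta_\ph\geq2^{1-n}\omega^{n-1}$, and (\ref{trunc}) follows.

If $\epsilon=1$ and $c=\ph(x)-2\eta r$, then $z=\ph-c$ on $B(x,r)$. So $\int_{B(x,r)}e\leq CV(x,11r)\leq CV(x,r)$. The same argument applies with any $R\geq r$ in place of $r$.
\end{demo}

\subsection{From one scale to the next.}

\begin{thm}[Slope estimate]\label{slope}
Let $u$ be a regular sublinear solution of (\ref{P}), let $\ph$ be an admissible solution of (\ref{MA}) such that $\ph-u$ is logarithmic, and let $0<\eta\leq\eta_1$. Then
$$
\forall\,x,y\in M,\qquad\abs{\ph(x)-\ph(y)}\leq\eta\max\big(r_0,d(x,y)\big),
$$
where $r_0$ depends only on $(M,\omega)$, on $\eta$, on a bound for $\abs{du}$ and on the constants expressing that $u$ is sublinear.
\end{thm}

\begin{demo}
Since $\ph$ is sublinear, $\mathrm H(r)$ holds for $r$ large enough, depending on $\ph$. So it suffices to find $r_0\geq K$, independent of $\ph$, such that $\mathrm H(r)$ implies $\mathrm H(r/2)$ whenever $r\geq r_0$. Assume $\mathrm H(r)$. Let $\delta\in(0,1/2)$ be a parameter, to be fixed in step 3, and set $t_0=2\delta^2r^2$. We require $r_0\geq1/\delta$.

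\smallskip
\emph{Step 1 : $P_{t_0}\ph$ has small gradient.} By (\ref{mean}) and the Bishop-Gromov inequality, $e_{B(x,R)}\leq C\delta^{-2n}$ for all $x$ and all $R\geq\delta r$. Then (\ref{max}) and proposition \ref{flux} give
$$
\norm{P_tQ(\ph)}_\infty\leq C\delta^{-2n}t^{-(1+\gamma)/2}\qquad\text{for }t\geq t_0/2 .
$$
By (\ref{LY}), $\norm{dP_tg}_\infty\leq Ct^{-1/2}\norm{P_{t/2}g}_\infty$, so that
\begin{equation}\label{dPQ}
\norm{dP_tQ(\ph)}_\infty\leq C\delta^{-2n}t^{-1-\gamma/2}\qquad\text{for }t\geq t_0 .
\end{equation}
Next, suppose $\abs{v(x)-v(y)}\leq\eta'd(x,y)+C_{\eta'}$ for all $x,y$. Writing $dP_tv(x)=\int d_xp_t(x,y)(v(y)-v(x))\,dy$ and using (\ref{LY}), we get
\begin{equation}\label{dPv}
\norm{dP_tv}_\infty\leq C\big(\eta'+C_{\eta'}t^{-1/2}\big).
\end{equation}
Hence $\norm{dP_tv}_\infty\to0$ as $t\to\infty$, for every sublinear $v$. This applies to $w=\ph-u$. Since $\partial_tP_tw=P_t\Delta w=-P_tQ(\ph)$, we deduce $dP_{t_0}w=\int_{t_0}^\infty dP_tQ(\ph)\,dt$. By (\ref{dPQ}),
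$$
\norm{dP_{t_0}\ph}_\infty\leq\norm{dP_{t_0}u}_\infty+C\delta^{-2n}(\delta r)^{-\gamma} .
$$
Using (\ref{dPv}) for $u$, we can choose $r_0$, depending on $\delta$ but not on $\ph$, so that
\begin{equation}\label{flat}
\norm{dP_{t_0}\ph}_\infty\leq\delta .
\end{equation}

\smallskip
\emph{Step 2 : $\ph$ is close to a constant in the mean.} Fix $x\in M$ and set $B=B(x,11r)$. Let $g$ be a measurable function vanishing outside $B$, with $\abs g\leq1$. For $t\leq t_0\leq r^2$, (\ref{LY}) gives
$$
\abs{dP_tg}\leq Ct^{-1/2}\exp\big(-d(\cdot,B)/\sqrt t\big)\leq Ct^{-1/2}\,V(x,r)\,h_{x,r} .
$$
By (\ref{point}), (\ref{max}) and (\ref{mean}), $\int h_{x,r}\abs{d\ph}\leq C$, with $C$ independent of $\delta$. Therefore
$$
\int_Mg\,(\ph-P_{t_0}\ph)=\int_0^{t_0}\!\!\int_M(dP_tg,d\ph)\,dt\leq C\sqrt{t_0}\,V(x,r).
$$
Take the supremum over $g$ and use (\ref{flat}). With $c_0=P_{t_0}\ph(x)$, we obtain $\abs{\ph-c_0}_B\leq C\delta r$. Setting $k_0=\eta r/8$, we infer
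\begin{equation}\label{level}
\vol\big(B\cap\{\abs{\ph-c_0}>k_0\}\big)\leq C\delta\eta^{-1}\vol B .
\end{equation}

\smallskip
\emph{Step 3 : $\ph$ is uniformly close to this constant.} If $\delta/\eta$ is small enough, the set in (\ref{level}) fills less than half of $B$ and does not contain $B(x,r)$. The latter fact and $\mathrm H(r)$ give $\abs{\ph(x)-c_0}\leq2\eta r$. So for $\epsilon=\pm1$ and $k\geq k_0$, lemma \ref{energy} applies with $c=c_0+\epsilon k$, that is, to
$$
z_k=(\epsilon(\ph-c_0)-\psi-k)_+ .
$$
Set $\mu(k)=\vol\{z_k>0\}/\vol B$. The set $\{z_k>0\}$ is contained in the set in (\ref{level}), so $\mu(k_0)\leq C\delta/\eta$. By (\ref{sob}) and (\ref{trunc}),
$$
(k'-k)\,\mu(k')^{1/q}\leq Cr\,\mu(k)^{1/2}\qquad\text{for }k'>k\geq k_0 .
$$
By lemma \ref{stamp}, $z_k=0$ for $k=k_0+Cr(\delta/\eta)^{1/2-1/q}$. The constants in steps 2 and 3 do not depend on $\delta$. We now fix $\delta$ so small that this $k$ is at most $\eta r/4$ ; step 1 then determines $r_0$.

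Since $\psi=0$ on $B(x,r)$, we have proved $\abs{\ph-c_0}\leq\eta r/4$ on $B(x,r)$. Thus $\abs{\ph(x)-\ph(y)}\leq\eta r/2$ when $d(x,y)<r$. When $d(x,y)\geq r$, $\mathrm H(r)$ already gives $\abs{\ph(x)-\ph(y)}\leq\eta\,d(x,y)$. As $x$ is arbitrary, $\mathrm H(r/2)$ holds.
\end{demo}

\subsection{Conclusion.}

\begin{demo}[Proof of theorem \ref{A}]
Let $u$ be a sublinear solution of (\ref{P}). It is regular, and the functions $su$, $0\leq s\leq1$, satisfy the same bounds as $u$. Apply theorem \ref{slope} to $su$ and $F_s$, with $\eta=\min(\eta_0,\eta_1)$ : all $s$-solutions satisfy (\ref{coarse}) with the same $D=\eta r_0$. Proposition \ref{cont} gives an admissible solution $\ph$ of (\ref{MA}) such that $\ph-u$ is logarithmic. Logarithmic functions are sublinear, so $\ph$ is sublinear. The converse and the bijectivity follow from lemma \ref{easy}.
\end{demo}

\section{Applications.}

\subsection{Bounded solutions.}

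To prove (i), we work on one dyadic scale at a time and add up the errors coming from the mean values. This is a dual form of the patching of local inequalities used in \cite{GSC} and \cite{Min}.

\begin{demo}[Proof of theorem \ref{C}]
Set $g=F-1$. We first claim that, if $\Sigma<\infty$ or if (\ref{green}) holds, the equation $Lv=g$ has a bounded solution for every elliptic operator $L$.

Under (\ref{green}), take $v=-G_Lg$, where $G_L$ is the Green operator of $L$, whose kernel is comparable to $G$. If $\Sigma<\infty$, set $g_j=(g-g_{B_j})\mathbf 1_{B_j}$, $a_0=g_0$ and $a_j=g_j-g_{j-1}$. Each $a_j$ vanishes outside $B_j$ and has zero integral. For $j\geq1$,
$$
\norm{a_j}_\infty\leq\sup_{A_j}\abs g+\abs{g_{B_j}}+\abs{g_{B_{j-1}}},
$$
so $\sum_j4^j\norm{a_j}_\infty\leq5\Sigma$. Moreover $\sum_ja_j=g$, because $g_{B_j}\to0$. Adding the solutions of $Lv_j=a_j$ given by lemma \ref{atom}, we get a solution with
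\begin{equation}\label{sum}
\norm v_\infty\leq C\lambda^{-1}\Sigma .
\end{equation}
This proves the claim.

With $L=\Delta$, we obtain a bounded solution $u$ of (\ref{P}). If $F\to1$, which is the case when $\Sigma<\infty$, lemma \ref{liou} gives $du\to0$ and theorem \ref{B} applies. If $\Ric\geq0$, theorem \ref{A} applies. Either way, (\ref{MA}) has a logarithmic admissible solution $\ph$. Now use the claim with $L=L_\ph$. Since $L_\ph(\ph-v)=0$, lemma \ref{liou} shows that $\ph-v$ is constant. So $\ph$ is bounded, and (\ref{sum}) with $\lambda=1/n$ gives the estimate in (i).

It remains to prove the necessity in (ii). Let $\ph$ be a bounded admissible solution and $L=L_\ph$. Write $g=g'+g''$, where $g'$ is smooth with compact support and $g''$ does not change sign. By the maximum principle, $G_L\abs{g'}$ is bounded. So $v=\ph+G_Lg'$ is bounded, and $Lv=g''$. On a relatively compact smooth domain $\Omega$, with Dirichlet Green operator $G_L^\Omega$, the function $v+G_L^\Omega g''$ is $L$-harmonic and has the same boundary values as $v$. Hence $G_L^\Omega\abs{g''}\leq2\norm v_\infty$. Letting $\Omega$ exhaust $M$, we see that $G_L\abs g$ is bounded. The comparison of Green functions yields (\ref{green}).
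\end{demo}

\subsection{Slow decay and absence of decay.}

\begin{cor}\label{slow}
Let $(M,\omega)$ and $F$ be as in theorem \ref{A}. Then (\ref{MA}) has a sublinear admissible solution if
\begin{equation}\label{dini}
\int_1^\infty\norm{P_t(F-1)}_\infty\frac{dt}{\sqrt t}<\infty .
\end{equation}
This is the case if, for some $\mu>1$, the mean value of $\abs{F-1}$ on every ball of radius $r\geq1$ is at most $Cr^{-\mu}$.
\end{cor}

\begin{demo}
Set $g=F-1$ and $u(x)=-\int_0^\infty(P_tg(x)-P_tg(o))\,dt$. The part $t\leq\tau$ of the integral is bounded. By (\ref{LY}), the part $t\geq\tau$ has Lipschitz constant at most $C\int_\tau^\infty t^{-1/2}\norm{P_{t/2}g}_\infty dt$, which tends to $0$ as $\tau\to\infty$. So $u$ is well defined and sublinear. The nonincreasing function $\norm{P_tg}_\infty$ tends to $0$, hence $\Delta u=g$ as in proposition \ref{poisson}, and theorem \ref{A} applies. Under the last hypothesis, (\ref{gauss}) and (\ref{max}) give $\norm{P_tg}_\infty\leq Ct^{-\mu/2}$ for $t\geq1$.
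\end{demo}

\begin{ex}
On $\Complex^n$, corollary \ref{slow} applies with $\mu=2$ to any density equal to $1$ outside a tube of fixed width around a complex hyperplane, however large it is inside the tube. The condition $\mu>1$ is optimal. Indeed, if $F=1+(1+\abs z^2)^{-1/2}$, the spherical means of any solution of (\ref{P}) grow linearly, so (\ref{MA}) has no sublinear admissible solution.
\end{ex}

\begin{ex}
Assume SOB$(\beta)$ with $\beta>2$ and curvature bounded to all orders, so that $G(o,\cdot)$ is comparable to $r_o^{2-\beta}$ at infinity. Let $F$ be a density such that $F-1$ is comparable to $r_o^{-2}(\log r_o)^{-a}$ at infinity ; condition (\ref{hein}) fails for every $a$. By theorem \ref{C}, there is a bounded admissible solution if and only if $a>1$.
\end{ex}

\begin{ex}\label{exlog}
The logarithm in theorem \ref{A} cannot be improved. On $\Complex^2$, with $z_1=x_1+iy_1$, consider
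$$
\ph=\varepsilon\,\frac{\abs{z_2}^2}{1+\abs z^2}\,\sin x_1 .
$$
For small $\varepsilon>0$, this is a bounded admissible potential. Let $F=\omega_\ph^2/\omega^2$ and let $u$ be the corresponding solution of (\ref{P}). As $t\to\infty$, the coefficients of $S_\ph=d\ph\wedge d^c\ph$, evaluated at $\sqrt t\,z$, converge weak-$*$ in $L^\infty$ to those of $\frac{\varepsilon^2}2\abs{z_2}^4\abs z^{-4}dx_1\wedge dy_1$. By (\ref{S}) and scaling,
$$
t\,P_tQ(\ph)(0)\longrightarrow-\frac{\varepsilon^2}4\int_{\Complex^2}\frac{\abs{z_2}^4}{\abs z^4}\Big(\frac{\abs{z_2}^2}4-1\Big)p_1(0,z)\,dz=-\frac{\varepsilon^2}{24} .
$$
Since $\partial_tP_t(\ph-u)=-P_tQ(\ph)$, we find $P_t(\ph-u)(0)\sim\frac{\varepsilon^2}{24}\log t$. So $\ph-u$ is not $o(\log\abs z)$. In particular, (\ref{MA}) has a bounded solution while (\ref{P}) has none : theorem \ref{A} becomes false if ``sublinear'' is replaced by ``bounded''.
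\end{ex}

\begin{thebibliography}{HHN}

\bibitem[AL]{AL} M. Avellaneda, F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).

\bibitem[BK]{BK} S. Bando, R. Kobayashi, \emph{Ricci-flat K\"ahler metrics on affine algebraic manifolds. II}, Math. Ann. 287 (1990).

\bibitem[BT]{BT} E. Bedford, B. A. Taylor, \emph{Variational properties of the complex Monge-Amp\`ere equation. I. Dirichlet principle}, Duke Math. J. 45 (1978).

\bibitem[Bus]{Bus} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982).

\bibitem[CT]{CT} A. Chau, L.-F. Tam, \emph{On a modified parabolic complex Monge-Amp\`ere equation with applications}, Math. Z. 269 (2011) ; arXiv:0910.4426.

\bibitem[CH]{CH} R. J. Conlon, H.-J. Hein, \emph{Asymptotically conical Calabi-Yau manifolds, I}, Duke Math. J. 162 (2013).

\bibitem[Del]{Del} P. Delano\"e, \emph{Extending Calabi's conjecture to complete noncompact K\"ahler manifolds which are asymptotically $\Complex^n$, $n>2$}, Compositio Math. 75 (1990).

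\bibitem[Gri]{Gri} A. Grigor'yan, \emph{The heat equation on noncompact Riemannian manifolds}, Mat. Sb. 182 (1991).

\bibitem[GSC]{GSC} A. Grigor'yan, L. Saloff-Coste, \emph{Stability results for Harnack inequalities}, Ann. Inst. Fourier 55 (2005).

\bibitem[HK]{HK} P. Haj\l asz, P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).

\bibitem[HHN]{HHN} M. Haskins, H.-J. Hein, J. Nordstr\"om, \emph{Asymptotically cylindrical Calabi-Yau manifolds}, J. Differential Geom. 101 (2015).

\bibitem[H1]{H1} H.-J. Hein, \emph{On gravitational instantons}, Ph.D. thesis, Princeton University, 2010.

\bibitem[H2]{H2} H.-J. Hein, \emph{Complete Calabi-Yau metrics from $\mathbb P^2\#9\bar{\mathbb P}^2$}, arXiv:1003.2646.

\bibitem[HT]{HT} J. Hu, X. Tu, \emph{A Liouville theorem for plurisubharmonic functions with periodic complex Monge-Amp\`ere measure}, arXiv:2610.40004.

\bibitem[Joy]{Joy} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

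\bibitem[LY]{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem[Min]{Min} V. Minerbe, \emph{Weighted Sobolev inequalities and Ricci flat manifolds}, Geom. Funct. Anal. 18 (2009).

\bibitem[SC]{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.

\bibitem[Siu]{Siu} Y.-T. Siu, \emph{Lectures on Hermitian-Einstein metrics for stable bundles and K\"ahler-Einstein metrics}, Birkh\"auser, 1987.

\bibitem[Sta]{Sta} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965).

\bibitem[TY1]{TY1} G. Tian, S.-T. Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature. I}, J. Amer. Math. Soc. 3 (1990).

\bibitem[TY2]{TY2} G. Tian, S.-T. Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature. II}, Invent. Math. 106 (1991).

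\bibitem[WY]{WY} D. Wu, S.-T. Yau, \emph{Invariant metrics on negatively pinched complete K\"ahler manifolds}, J. Amer. Math. Soc. 33 (2020).

\bibitem[Y1]{Y1} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\bibitem[Y2]{Y2} S.-T. Yau, \emph{The role of partial differential equations in differential geometry}, Proceedings of the International Congress of Mathematicians (Helsinki, 1978).

\bibitem[Yin]{Yin} H. Yin, \emph{On Ricci forms of canonical metrics over noncompact complex manifolds}, arXiv:2604.19225.

\end{thebibliography}

\end{document}
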